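# Confluence of λ-calculus with conditional rewriting, by complete developments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanqui, Kirchner and Riba proved that a confluent algebraic conditional rewrite system remains confluent when β-reduction is added, even inside the conditions, on two classes of untyped terms. We give a much shorter proof. It rests on one observation: the map that contracts all β-redexes of a term sends conditional rewrite sequences to conditional rewrite sequences, whether or not the rules are linear. Iterating this map gives the theorem. We also prove their two other confluence theorems, so all their confluence results are covered. The only outside results used are the standard facts on parallel β-reduction and the Hindley–Rosen lemma.

## 1. Setting and statements

We use the definitions of [1].

**Terms.** Terms are given by $t ::= x \mid f \mid t\,t \mid \lambda x.t$, modulo α-conversion. Each function symbol $f$ has an arity $\alpha_f$. A term is

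- *applicative* if it contains no abstraction;
- *algebraic* if it is a variable, or is $f t_1\dots t_n$ with $n\ge0$ and all $t_k$ algebraic;
- *over-applied* if it is $f t_1\dots t_n$ with $n>\alpha_f$;
- *compliant* if it has no over-applied subterm.

Let $N$ be the set of compliant β-normal forms. Let $U$ be the set of terms that β-reduce to a term of $N$.

**Rules.** A system $R$ is a set of rules
$$d_1=c_1\wedge\dots\wedge d_m=c_m\ \supset\ l\to r,$$
where $l$ is algebraic, is not a variable, and contains every free variable of the rule. We write $d=c$ for a typical condition. The system is

- *algebraic* if all $d,c,r$ are algebraic;
- *right-applicative* if all $r$ are applicative;
- *left-linear* if no variable occurs twice in any $l$;
- *semi-closed* if all $c$ are closed and algebraic;
- *arity-compliant* if all $d,c,l,r$ are compliant and each $l$ has the form $f l_1\dots l_{\alpha_f}$.

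**Reduction.** We write $\downarrow$ for joinability, $=_\beta$ for β-conversion, and $\to_{\beta X}$ for $\to_\beta\cup\to_X$. The relations $\to_{A_0}$ and $\to_{B_0}$ are empty. For each rule, substitution $\sigma$ and context $C$,

- $C[l\sigma]\to_{A_{i+1}}C[r\sigma]$ if $d\sigma\downarrow_{A_i}c\sigma$ for every condition;
- $C[l\sigma]\to_{B_{i+1}}C[r\sigma]$ if $d\sigma\downarrow_{\beta B_i}c\sigma$ for every condition.

By induction on the *level* $i$, these relations increase with $i$, are closed under substitution, and satisfy $\to_{A_i}\subseteq\to_{B_i}$. Their unions over $i$ are $\to_A$ and $\to_B$.

Two relations *commute* if $t\leftarrow_1^*s\to_2^*u$ implies $t\to_2^*v\leftarrow_1^*u$ for some $v$. A relation is *confluent on $S$* if any two reducts of a term of $S$ are joinable.

A set $S$ of compliant terms is *stable* if it is closed under subterms and β-reduction, and if, for every rule, $C[l\sigma]\in S$ implies that $C[r\sigma]$ and all $d\sigma,c\sigma$ lie in $S$.

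The main theorem is the following. It comprises the theorems of §3.2, §4.1 and §4.2 of [1].

> **Theorem 1.** Let $R$ be algebraic and arity-compliant, and let $\to_A$ be confluent. Then $\to_{\beta A}$ and $\to_{\beta B}$ are confluent
>
> (a) on $U$;
>
> (b) on every stable set, if $R$ is also left-linear and semi-closed.

In [1, §4.1], arity-compliance of $R$ is a standing assumption. It is written into the statement in the appendix of [1] and in [2].

The other two theorems are those of §3.1 and §5 of [1]. Orthonormality is defined in Section 6.

> **Theorem 2.** Let $R$ be left-linear, semi-closed and right-applicative. If $\to_A$ is confluent, so is $\to_{\beta A}$.

> **Theorem 3.** If $R$ is orthonormal, then $\to_{\beta B_i}$ and $\to_{\beta B_j}$ commute for all $i,j$. In particular, $\to_{\beta B}$ is confluent.

## 2. Previous work, and what is new

For unconditional rules, preservation of confluence was proved for typed calculi by Breazu-Tannen [3] and by Breazu-Tannen and Gallier [4]. In the untyped calculus, Müller [5] treated left-linear rules, and Dougherty [6] treated strongly β-normalizing terms that respect arities. The idea of projecting rewriting onto β-normal forms comes from [3, 4, 6].

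Theorems 1–3 are due to Blanqui, Kirchner and Riba [1]. Their journal version [2] names the passage from $\to_A$ to $\to_{\beta B}$, which is Theorem 1, as its main objective. I know of no simpler proof than theirs. Later work such as [7] gives different criteria, based on critical pairs.

**The new contribution is the proof of Theorem 1.** In [1], its two parts need separate machinery.

- For (a), the normalization theorem for leftmost reduction is used to build a well-founded order mixing head reduction and subterms. A nested parallel version of conditional rewriting is defined at each level and shown to commute with head reduction. An induction on level, length and that order then gives the result for $\to_A$. The argument is repeated for $\to_B$.
- For (b), besides commutation of $\to_\beta$ and $\to_A$, the proof uses an $n$-ary diamond property, a lemma that resynchronizes the copies of a repeated variable, and a one-step postponement lemma. Three inductions extend postponement to sequences, and three more steps pass from $\to_B$ to $\to_A$.

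Here one four-case induction, Lemma 2, drives both parts. Of the tools just listed, only commutation remains. It is needed only for (b), and we prove it in full.

The method also strengthens (b), by replacing stability with a weaker condition that does not mention the rules. This is done in Section 7, on which nothing else depends.

I claim no new method for Theorems 2 and 3. The commutation argument behind Theorem 2 is that of [5, 1]. For Theorem 3, a single classical diamond argument replaces three lemmas of [1] and their recombination.

## 3. Complete developments

The *complete development* $s^\bullet$ contracts all β-redexes present in $s$:
$$x^\bullet=x,\qquad f^\bullet=f,\qquad(\lambda x.u)^\bullet=\lambda x.u^\bullet,$$
$$((\lambda x.u)v)^\bullet=u^\bullet[x:=v^\bullet],\qquad (uv)^\bullet=u^\bullet v^\bullet\ \text{ if $u$ is not an abstraction.}$$
Write $s^{(n)}$ for the $n$-th iterate. Operations and relations on terms extend to substitutions pointwise.

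Parallel β-reduction $\Rightarrow$ is defined inductively. We have $x\Rightarrow x$ and $f\Rightarrow f$, and if $u\Rightarrow u'$ and $v\Rightarrow v'$ then
$$\lambda x.u\Rightarrow\lambda x.u',\qquad uv\Rightarrow u'v',\qquad(\lambda x.u)v\Rightarrow u'[x:=v'].$$
We use the three facts that make up Takahashi's proof of the Church–Rosser theorem [8]. They concern β alone, and function symbols behave in them like free variables.

- **(P1)** $\Rightarrow$ is reflexive, and $\to_\beta\ \subseteq\ \Rightarrow\ \subseteq\ \to_\beta^*$.
- **(P2)** If $s\Rightarrow s'$ and $\sigma\Rightarrow\sigma'$, then $s\sigma\Rightarrow s'\sigma'$.
- **(P3)** If $s\Rightarrow t$, then $t\Rightarrow s^\bullet$.

Parts (a) and (b) of the next lemma are well known. They are the Z-property of Dehornoy and van Oostrom [9] and the cofinality of Gross–Knuth reduction [10, §13.2].

**Lemma 1.**

(a) $s\to_\beta^*s^\bullet$. If $s\to_\beta t$, then $t\to_\beta^*s^\bullet\to_\beta^*t^\bullet$.

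(b) If $s=_\beta t$, then $t\to_\beta^*s^{(n)}$ for all large $n$.

(c) If $a$ is algebraic, then $(a\sigma)^\bullet=a\sigma^\bullet$.

*Proof.* (a) Apply (P3) once to $s\Rightarrow s$, and twice starting from $s\Rightarrow t$.

(b) Since $s^{(n)}\to_\beta^*s^{(n+1)}$, it suffices to find one $n$. Induct on the length of the conversion. Suppose $t\to_\beta^*s^{(n)}$. If $t'\to_\beta t$, then $t'\to_\beta^*s^{(n)}$. If $t\to_\beta t'$, then (a) gives $t'\to_\beta^*t^\bullet\to_\beta^*s^{(n+1)}$.

(c) Induct on $a$, using $(ft_1\dots t_n)^\bullet=ft_1^\bullet\dots t_n^\bullet$. ∎

Part (c) does not require $a$ to be linear, because equal subterms are developed in the same way. This gives the key lemma.

**Lemma 2 (monotonicity).** Let $R$ be algebraic.

(a) If $s\to_{\beta B_i}t$, then $s^\bullet\to_{\beta B_i}^*t^\bullet$.

(b) Suppose also that $R$ is arity-compliant and $s$ lies in a stable set. If $s\to_{A_i}t$, then $s^\bullet\to_{A_i}^*t^\bullet$.

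*Proof.* (a) Write $\to$ for $\to_{\beta B_i}$. Induct on $i$, and within that on $s$. Lemma 1(a) handles β-steps, so consider a rule step. Case 1 treats a step at the root, and cases 2–4 treat steps below it.

1. Let $s=l\sigma$ and $t=r\sigma$. For each condition, apply the outer induction hypothesis to the steps that join $d\sigma$ and $c\sigma$. By Lemma 1(c), this gives $d\sigma^\bullet\downarrow c\sigma^\bullet$ at level $i-1$. Hence $s^\bullet=l\sigma^\bullet\to r\sigma^\bullet=t^\bullet$.

2. If $s=\lambda x.u$, apply the inner hypothesis to $u$.

3. Let $s=(\lambda x.u)v$. An abstraction is not an instance of a left-hand side, so the step is in $u$ or $v$, and $t=(\lambda x.u')v'$. The inner hypothesis and closure under substitution and contexts give
$$s^\bullet=u^\bullet[x:=v^\bullet]\to^*u'^\bullet[x:=v'^\bullet]=t^\bullet.$$

4. Let $s=uv$ with $u$ not an abstraction, and $t=u'v'$. The inner hypothesis gives $s^\bullet=u^\bullet v^\bullet\to^*u'^\bullet v'^\bullet$. This term is $t^\bullet$ unless $u'$ is an abstraction, and then one more β-step gives $t^\bullet$.

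(b) Use the same induction for $\to_{A_i}$. By stability, every term to which an induction hypothesis is applied lies in the stable set. The only β-step introduced above is the last one in case 4. It arises when the rule step turns the non-abstraction $u$ into an abstraction, so that step is at the root of $u$. But then $s=(l\sigma)v$ is over-applied, which is impossible in a stable set. ∎

## 4. Proof of Theorem 1(a)

**Lemma 3.** Let $R$ be algebraic and arity-compliant. If $s\in N$ and $s\to_{\beta B}t$, then $s\to_At$ and $t\in N$.

*Proof.* Call a position *passive* if it is not the function side of an application. In a term of $N$, replacing the subterm at a passive position by a term of $N$ gives a term of $N$. Indeed, whether an enclosing subterm is a β-redex or is over-applied is decided by descending along function sides, and this descent never enters a passive position.

Now induct on the level of the step. Since $s$ is β-normal, the step is a rule step, with $s=C[l\sigma]$ and $t=C[r\sigma]$. For each variable $x$ of $l$, the term $x\sigma$ is a subterm of $s$, so it lies in $N$. The terms $r,d,c$ lie in $N$ and have their variables at passive positions. Hence $r\sigma,d\sigma,c\sigma\in N$.

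By the induction hypothesis, the reductions that join $d\sigma$ and $c\sigma$ are $A$-reductions, so $s\to_At$. The position of $l\sigma$ is passive, since a further argument would make it over-applied. Hence $t\in N$. ∎

**Proof of Theorem 1(a).** Let $s\in U$ and $t\leftarrow_{\beta B}^*s\to_{\beta B}^*u$. By Lemma 1(b), some $s^{(n)}$ is the β-normal form of $s$, so $s^{(n)}\in N$. Applying Lemma 2(a) $n$ times gives
$$t^{(n)}\leftarrow_{\beta B}^*s^{(n)}\to_{\beta B}^*u^{(n)}.$$
By Lemma 3 these are $A$-reductions, so $t^{(n)}\downarrow_Au^{(n)}$. Since $t\to_\beta^*t^{(n)}$ and $u\to_\beta^*u^{(n)}$, we get $t\downarrow_{\beta A}u$. As $\to_{\beta A}\subseteq\to_{\beta B}$, both relations are confluent on $U$. ∎

Lemma 3 also gives $t^{(n)}\in N$. So we recover the projection lemmas of [1]: $t$ lies in $U$, and the β-normal form of $s$ reduces by $\to_A$ to that of $t$.

## 5. Proofs of Theorem 2 and Theorem 1(b)

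In this section $R$ is left-linear, semi-closed and right-applicative. Applicative terms have no β-redexes, and rule steps keep them applicative. Therefore:

> (†) For every condition $d=c$, every $\beta B$-reduct of $c\sigma=c$ is β-normal.

**Lemma 4.** The relations $\to_\beta$ and $\to_A$ commute.

*Proof.* We show by induction on $i$ that $\to_\beta$ and $\to_{A_i}$ commute. The case $i=0$ is trivial. For $i>0$, we prove by induction on $s$ that
$$t\Leftarrow s\to_{A_i}u\quad\text{implies}\quad t\to_{A_i}^*v\Leftarrow u\ \text{ for some }v.$$
Pasting this diagram first along $A_i$-steps and then along $\Rightarrow$-steps gives commutation, by (P1).

Suppose the rule step is at the root, with $s=l\sigma$ and $u=r\sigma$. Since $l$ is algebraic and linear, $t=l\sigma'$ with $\sigma\Rightarrow\sigma'$. For each condition there is a term $w$ with
$$d\sigma'\leftarrow_\beta^*d\sigma\to_{A_{i-1}}^*w\leftarrow_{A_{i-1}}^*c.$$
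By (†), $w$ is β-normal, so commutation at level $i-1$ gives $d\sigma'\to_{A_{i-1}}^*w$. Hence $t\to_{A_i}r\sigma'$, and $u\Rightarrow r\sigma'$ by (P2).

Suppose the rule step is below the root. If $s\Rightarrow t$ contracts the root, then $s=(\lambda x.a)b$, $t=a_1[x:=b_1]$ and $u=(\lambda x.a_2)b_2$. The inner hypothesis gives $a_1\to_{A_i}^*a_3\Leftarrow a_2$ and $b_1\to_{A_i}^*b_3\Leftarrow b_2$. Take $v=a_3[x:=b_3]$. Otherwise both steps act inside the immediate subterms of $s$, and the inner hypothesis applies to those. ∎

**Proof of Theorem 2.** The Hindley–Rosen lemma [10, §3.3] says that the union of two commuting confluent relations is confluent. Apply it to $\to_\beta$ and $\to_A$. ∎

**Proof of Theorem 1(b).** Let $S$ be stable. In particular, $S$ is closed under $\to_{\beta B}$. Write $s\leadsto t$ for the relation $s\to_\beta^*\cdot\to_A^*\cdot\leftarrow_\beta^*t$ considered in [1]. It is reflexive, contains $\to_\beta$, and is closed under contexts.

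*Step 1. If $s\leadsto t$ and $s_1=_\beta s$, then $s_1^{(n)}\to_A^*\cdot\leftarrow_\beta^*t$ for all large $n$.*

Let $s\to_\beta^*s'\to_A^*\cdot\leftarrow_\beta^*t$. By Lemma 1(b), $s'\to_\beta^*s_1^{(n)}$ for all large $n$. Apply Lemma 4.

*Step 2. If $s\in S$ and $s\leadsto t\leadsto u$, then $s\leadsto u$.*

Let $s\to_\beta^*s'\to_A^*t'\leftarrow_\beta^*t$. For large $n$,
$$s\to_\beta^*s'^{(n)}\to_A^*t'^{(n)}\to_A^*\cdot\leftarrow_\beta^*u.$$
The first $A$-reduction comes from Lemma 2(b), applied $n$ times. The rest comes from Step 1, since $t'=_\beta t\leadsto u$.

*Step 3. If $s\in S$ and $s\to_{\beta B_i}^*t$, then $s\leadsto t$.*

Induct on $i$. By Step 2 and the closure properties of $S$ and $\leadsto$, it suffices to treat one root step $l\sigma\to_{B_i}r\sigma$ with $l\sigma\in S$.

For each condition, $d\sigma$ and $c\sigma$ lie in $S$ and have a common $\beta B_{i-1}$-reduct $w$. By induction, $d\sigma\leadsto w$ and $c\sigma\leadsto w$. By (†), $w$ is β-normal. So Step 1 and Lemma 1(c) give $d\sigma^{(n)}\to_A^*w\leftarrow_A^*c\sigma^{(n)}$ for all large $n$. Choose $n$ large enough for all conditions of the rule. Then
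$$l\sigma\to_\beta^*l\sigma^{(n)}\to_Ar\sigma^{(n)}\leftarrow_\beta^*r\sigma.$$

*Conclusion.* Let $s\in S$ and $t\leftarrow_{\beta B}^*s\to_{\beta B}^*u$. By Steps 3 and 1, for large $n$ there are $t',u'$ with
$$t\to_\beta^*t'\leftarrow_A^*s^{(n)}\to_A^*u'\leftarrow_\beta^*u.\tag{1}$$
Confluence of $\to_A$ joins $t'$ and $u'$, so $t\downarrow_{\beta A}u$. ∎

This completes the proof of the main theorem.

## 6. Proof of Theorem 3

Take two rules, renamed apart, with left-hand sides $l$ and $l'$. Suppose that a non-variable subterm of $l$ has a most general unifier $\mu$ with $l'$. As usual, exclude the overlap of a rule with itself at the root. This defines a *critical pair*, whose conditions are those of both rules, instantiated by $\mu$.

The system is *orthonormal* if

1. it is left-linear;
2. each $c$ is closed, is β-normal, and contains no symbol that heads a left-hand side;
3. each critical pair has two conditions $d=c$ and $d=c'$ with the same $d$ and with $c\ne c'$.

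We use the Tait–Martin-Löf method, in the form familiar for orthogonal systems [11], together with induction on levels as in [12, 1].

Write $\to_i$ for $\to_{\beta B_i}$. Each $c$ is normal for every $\to_i$. So a rule applies under $\sigma$ at level $i$ exactly when $i>0$ and $d\sigma\to_{i-1}^*c$ for all its conditions. We then call it *$i$-enabled under $\sigma$*.

Define $\Rightarrow_i$ by the clauses of $\Rightarrow$ and one *rule clause*:
$$l\sigma\Rightarrow_ir\sigma'\quad\text{if the rule is $i$-enabled under $\sigma$ and }\sigma\Rightarrow_i\sigma'.$$
Then $\to_i\ \subseteq\ \Rightarrow_i\ \subseteq\ \to_i^*$. Property (P2) holds for $\Rightarrow_i$ by the usual induction on derivations. In the one new case, a rule enabled under $\sigma$ is also enabled under any $\sigma\theta$.

We prove that $\to_i$ and $\to_j$ commute by lexicographic induction on $(\max(i,j),\,i+j)$. The induction hypothesis gives two facts, which also hold with $i$ and $j$ exchanged.

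*Persistence. A rule that is $i$-enabled under $\sigma$ is $i$-enabled under $\sigma'$ whenever $\sigma\to_j^*\sigma'$.* Indeed, $c\leftarrow_{i-1}^*d\sigma\to_j^*d\sigma'$, the levels $i-1$ and $j$ commute, and $c$ is normal.

*No overlap. If a rule is $i$-enabled under $\sigma$, then no $j$-enabled rule applies to $l\sigma$ at a non-variable position of $l$, except the same rule at the root.* Otherwise an instance of a critical pair has all its conditions satisfied at level $h=\max(i,j)-1$. Some term then reduces by $\to_h$ to distinct normal forms $c$ and $c'$. This contradicts commutation of $\to_h$ with itself.

It now suffices to show, by induction on $s$, that
$$t\Leftarrow_is\Rightarrow_ju\quad\text{implies}\quad t\Rightarrow_jv\Leftarrow_iu\ \text{ for some }v.$$

- Suppose one derivation, by symmetry the first, ends with the rule clause. Then $s=l\sigma$ and $t=r\sigma_1$ with $\sigma\Rightarrow_i\sigma_1$. There is no overlap, and $l$ is algebraic and linear, so $u$ is $r\sigma_2$ or $l\sigma_2$ with $\sigma\Rightarrow_j\sigma_2$. The inner hypothesis, applied to the proper subterms $x\sigma$, gives $\sigma_1\Rightarrow_j\sigma_3\Leftarrow_i\sigma_2$. Take $v=r\sigma_3$. By (P2), $t\Rightarrow_jv$ and $r\sigma_2\Rightarrow_iv$. By persistence, $l\sigma_2\Rightarrow_iv$.

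- Suppose $s=(\lambda x.a)b$. Then $t$ is $(\lambda x.a_1)b_1$ or $a_1[x:=b_1]$, and $u$ is $(\lambda x.a_2)b_2$ or $a_2[x:=b_2]$. The inner hypothesis closes the peaks from $a$ and $b$ at terms $a_3$ and $b_3$. Take $v=a_3[x:=b_3]$, and use the β-clause or (P2) on each side.

- Otherwise both derivations end with the same structural clause. Apply the inner hypothesis to the immediate subterms, if any. ∎

## 7. A strengthening: stability is unnecessary

Let $V$ be the set of terms all of whose β-reducts can be β-reduced to a compliant term. It contains $U$ and every stable set, and it can be larger than their union. For example, let $\alpha_f=0$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. Then $(\lambda x.\Omega)(ff)$ lies in $V$, but it is neither compliant nor β-normalizing.

**Theorem 4.** Under the hypotheses of Theorem 1(b), $\to_{\beta B}$ is confluent on $V$.

*Proof.* We let over-applied terms rewrite to anything. Add to $R$ the unconditional rules $fx_1\dots x_n\to y$ for all $n>\alpha_f$, where $y$ is a fresh variable that may be instantiated arbitrarily. Define $\to_{A^+}$ from the enlarged system as $\to_A$ was defined from $R$. It has three properties.

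1. *Every $A^+$-step from a compliant term is an $A$-step to a compliant term.* The new rules do not match in such a term. The induction of Lemma 3 therefore applies, with the set of compliant terms in place of $N$.

2. *Lemma 2(b) holds for $A^+$ on all terms.* The extra β-step in case 4 arises only when $s$ is over-applied. Then $s^\bullet$ is over-applied too, and a new rule rewrites it directly to $t^\bullet$.

3. *Lemma 4 holds for $A^+$.* The new left-hand sides are algebraic and linear. By property 1 and (†), the $A^+$-reducts of each $c$ are β-normal. The proof is unchanged, with $y\sigma'=y\sigma$ in the root case.

Hence Steps 1–3 of Section 5 hold with $S$ the set of all terms and $A^+$ in place of $A$, while $B$ still refers to $R$. They give (1) with $A^+$-reductions.

If $s\in V$, choose a compliant β-reduct $s_0$ of $s^{(n)}$. By property 3,
$$t\to_\beta^*\cdot\leftarrow_{A^+}^*s_0\to_{A^+}^*\cdot\leftarrow_\beta^*u.$$
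By property 1, the two middle reductions are $A$-reductions. Confluence of $\to_A$ joins them. ∎

## References

1. F. Blanqui, C. Kirchner, C. Riba. On the confluence of λ-calculus with conditional rewriting. FoSSaCS 2006. Version with appendices: arXiv:cs/0609002.
2. F. Blanqui, C. Kirchner, C. Riba. On the confluence of lambda-calculus with conditional rewriting. *Theoretical Computer Science* 411 (2010). arXiv:1109.4353.
3. V. Breazu-Tannen. Combining algebra and higher-order types. LICS 1988.
4. V. Breazu-Tannen, J. Gallier. Polymorphic rewriting conserves algebraic confluence. *Information and Computation* 114 (1994).
5. F. Müller. Confluence of the lambda calculus with left-linear algebraic rewriting. *Information Processing Letters* 41 (1992).
6. D. Dougherty. Adding algebraic rewriting to the untyped lambda calculus. *Information and Computation* 101 (1992).
7. G. Férey, J.-P. Jouannaud. Confluence in non-left-linear higher-order theories. HAL hal-03126115.
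8. M. Takahashi. Parallel reductions in λ-calculus. *Information and Computation* 118 (1995).
9. V. van Oostrom. Z; syntax-free developments. FSCD 2021, article 24.
10. H. Barendregt. *The Lambda Calculus: Its Syntax and Semantics*. Revised edition, North-Holland, 1984.
11. T. Nipkow. Orthogonal higher-order rewrite systems are confluent. TLCA 1993.
12. T. Suzuki, A. Middeldorp, T. Ida. Level-confluence of conditional rewrite systems with extra variables in right-hand sides. RTA 1995.
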